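\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Universal cookie cutters: Bisections with all degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many measures in $\R^d$ can always be bisected by a similar copy of one fixed compact set? Schnider and Sober\'on obtained $d+1$ for a large class of shapes, and asked whether some compact, or even star-shaped, set achieves $d+2$. We show that for compactly supported masses the optimum is exactly $\binom{d+1}{2}+1$, the dimension of the group of similarities. More generally, for every closed connected group of affine maps that contains the homotheties, the optimum is the dimension of the group, and one half can be replaced by any prescribed fraction. We also construct star-shaped sets that bisect $\max\{d+2,\binom{d-1}{2}\}$ masses, which is optimal in the plane and asymptotically optimal in high dimensions. For masses with unbounded support no compact set achieves $d+2$, even if half-spaces count as copies. The main tool is a Hall-type theorem for representations of Lie algebras.
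\end{abstract}

\section{Introduction}

A mass partition theorem guarantees that several measures can be divided fairly by a cut from a given family \cite{RPS}. There is a natural limit to such a theorem: a family with $N$ parameters should not solve more than $N$ equations. The ham sandwich theorem and its polynomial version \cite{ST} reach this limit. Other families fall short of it, as recent counterexamples for hyperplane equipartitions show \cite{Sob,Fri}. In this paper we show that the limit is reached by the copies of a single, well chosen shape.

In the kitchen, the problem reads as follows. We may design one cookie cutter. Afterwards we are handed a sheet of dough with several toppings, and must cut out exactly half of every ingredient by moving, turning and resizing the cutter. A round cutter can deal with three ingredients. We will see that a figure eight can deal with four, and that no cutter can deal with five.

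Formally, let $d\ge2$. A \emph{mass} is a non-zero finite Borel measure on $\R^d$ that is absolutely continuous with respect to the Lebesgue measure. A set $A$ \emph{bisects} $\mu$ if $\mu(A)=\frac12\mu(\R^d)$. Following Schnider and Sober\'on \cite{SS}, a \emph{cookie cutter} is a compact set with non-empty interior and at least one smooth boundary point. A \emph{similar copy} is the image of a set under a rotation, a scaling and a translation. In contrast to \cite{SS}, we do not count limits of copies as copies.

Schnider and Sober\'on showed that every star-shaped cookie cutter bisects any $d+1$ masses, if reflections and limiting half-spaces are allowed. They observed that convex sets cannot do better, and asked whether there is a compact, perhaps star-shaped, set whose similar copies bisect any $d+2$ masses \cite[Question 7.1]{SS}. Translation and scaling already account for $d+1$ parameters, so the question is whether any of the $\binom d2$ rotational parameters can buy an additional mass. Our main result, proved in Section~\ref{sec:universal}, says that each of them can.

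\begin{theorem}\label{thm:main}
There is a cookie cutter $C\subset\R^d$ such that any $\binom{d+1}{2}+1$ compactly supported masses are simultaneously bisected by a similar copy of $C$. No compact set has this property for $\binom{d+1}{2}+2$ masses.
\end{theorem}

This is a special case of the following statement.

\begin{theorem}\label{thm:general}
Let $G$ be a closed connected group of affine transformations of $\R^d$ that contains all translations and positive scalings, and let $0<\alpha<1$. There is a cookie cutter $C$ such that for any $N=\dim G$ compactly supported masses $\mu_1,\dots,\mu_N$, some $g\in G$ satisfies
\[
\mu_i(gC)=\alpha\,\mu_i(\R^d)\qquad\text{for all } i .
\]
No compact set has this property for $N+1$ masses.
\end{theorem}

For example, the affine copies of a suitable cookie cutter can take exactly one third of any $d^2+d$ compactly supported masses.

These cutters consist of infinitely many pieces that accumulate at a point. In Section~\ref{sec:star} we show that insisting on a star-shaped cutter costs at most $2d$ masses.

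\begin{theorem}\label{thm:star}
There is a star-shaped cookie cutter $C\subset\R^d$ such that any $\max\{d+2,\binom{d-1}{2}\}$ compactly supported masses are simultaneously bisected by a similar copy of $C$.
\end{theorem}

In the plane this cutter is an explicit figure eight, and it attains the optimum of four masses. Finally, in Section~\ref{sec:unbounded} we show that the dough has to be bounded. This is why the question of Schnider and Sober\'on has two different answers.

\begin{theorem}\label{thm:unbounded}
For every compact set $C\subset\R^d$ there are $d+2$ masses with smooth positive densities that are simultaneously bisected by no similar copy of $C$, no reflection of such a copy, and no half-space.
\end{theorem}

Related results concern bisections by spheres \cite{ST}, by wedges and parallel hyperplanes \cite{SoTa} and by hyperplane arrangements \cite{BPS,HK}, as well as cutting a prescribed fraction with a convex set \cite{AK}. Apart from spheres, the shape of the cut in these results depends on the masses. We know of no earlier compact set shown to bisect more than $d+1$ masses.

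The proof of Theorem~\ref{thm:general} does not use a Borsuk--Ulam-type theorem. Given the masses, we look for a pattern that cuts them correctly and stably, in the sense that every nearby pattern also works after a small motion. Countably many patterns then suffice, and they all fit into one cutter. The difficulty is that stable cuts need not exist: rotations, for instance, have no effect on radial masses. In Section~\ref{sec:poly} we prove that a weak form of symmetry is the only obstruction. The masses that have this symmetry are then cut by an exact identity from the Markov moment problem, and the others by stability.

\section{Bisections with polynomials}\label{sec:poly}

We begin with a linear version of the problem, in which the cutter is replaced by a polynomial. We want a polynomial that integrates to zero against all the masses, and whose small motions change these integrals in every possible direction.

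Let $\PP$ be the space of real polynomials on $\R^d$, and $\PP_D$ the subspace of those of degree at most $D$. Let $\PP^*$ be the space of all linear functionals on $\PP$. A compactly supported signed measure is determined by its moments, so we regard it as an element of $\PP^*$. If $V\subset\PP^*$ is finite-dimensional, then every functional on $V$ is given by a polynomial, and $V$ is the annihilator of $V^\perp=\{p\in\PP:\langle V,p\rangle=0\}$.

Let $K$ be a closed connected group of affine transformations, with Lie algebra $\fk$ and enveloping algebra $U$. Write $U_j\subset U$ for the span of the products of at most $j$ elements of $\fk$. The group acts analytically on each $\PP_D$ by $gp=p\circ g^{-1}$. Hence $K$ and $\fk$ act on $\PP^*$ by duality, and on measures $K$ acts by push-forward.

A vector $v$ of a $\fk$-module is \emph{$X$-finite}, for $X\in\fk$, if $\R[X]v$ is finite-dimensional. The $X$-finite vectors form a submodule, because the finite-dimensional spaces $U_j\R[X]v$ are $X$-invariant. Put
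\[
\fk[v]=\{X\in\fk: v\text{ is $X$-finite}\}.
\]
For a subalgebra $\fh\subset\fk$, we call $v$ \emph{$\fh$-finite} if $\fh\subset\fk[v]$. We denote the subspace of $\fh$-finite vectors of $V$ by $V[\fh]$. For example, a radial density times a polynomial is $\mathfrak{so}(d)$-finite.

\begin{theorem}\label{thm:hall}
Let $V\subset\PP^*$ be finite-dimensional. Suppose that
\begin{equation}\label{eq:hall}
\dim V[\fh]\le\dim\fk-\dim\fh\qquad\text{for every subalgebra }\fh\subset\fk .
\end{equation}
Then there is $p\in V^\perp$ for which the map
\[
\delta_p:\fk\to V^*,\qquad X\mapsto\langle\,\cdot\,,Xp\rangle,
\]
is surjective.
\end{theorem}

For $\fh=0$, condition \eqref{eq:hall} is the parameter count. In general it plays the role of Hall's marriage condition. A criterion of this kind is known for spaces of matrices spanned by matrices of rank one, but fails for general spaces of matrices \cite{Lov}. Here the group action takes the place of the rank one hypothesis.

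We need two lemmas. Part (a) of the first is due to Fernando \cite{Fer} and Kac \cite{Kac}; we include the short proof. Part (b) imitates the proof that a Noetherian module has finitely many associated primes.

\begin{lemma}\label{lem:finite}
Let $M$ be a $\fk$-module.
\begin{itemize}
\item[(a)] For $v\in M$, the set $\fk[v]$ is a subalgebra, and $v$ lies in a finite-dimensional $\fk[v]$-invariant subspace.
\item[(b)] If $M$ is finitely generated, then only finitely many subalgebras are of the form $\fk[v]$ with $v\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The elements of $\fk[v]$ are those that act locally finitely on $Uv$. For such an $X$ the operator $e^{tX}$ is defined on $Uv$, and $e^{tX}Ye^{-tX}=e^{t\operatorname{ad}X}Y$ for $Y\in\fk$. So $\fk[v]$ is invariant under $e^{t\operatorname{ad}X}$. Differentiating, we see that its span $\fh$ is a subalgebra. Choose a basis $X_1,\dots,X_l$ of $\fh$ inside $\fk[v]$. By the Poincar\'e--Birkhoff--Witt theorem, the $\fh$-module generated by $v$ is $\R[X_1]\cdots\R[X_l]v$, which is finite-dimensional. In particular $\fh=\fk[v]$.

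(b) Since $U$ is Noetherian, there is a submodule $M'$ that is maximal among those in which only finitely many subalgebras occur. Suppose $M'\ne M$. Choose $w\notin M'$ such that, for its class $\bar w\in M/M'$, the algebra $\fh=\fk[\bar w]$ has the largest possible dimension. Then every non-zero vector of $U\bar w$ has the same algebra $\fh$. For $v\in (M'+Uw)\setminus M'$ we claim that
\[
\fk[v]=\fh\cap\bigcap_{v'\in Uv\cap M'}\fk[v'] .
\]
The left side is clearly contained in the right side. If $X$ belongs to the right side, then $a(X)v\in M'$ for some non-zero polynomial $a$, and then $b(X)a(X)v=0$ for some non-zero polynomial $b$. This proves the claim. So only finitely many subalgebras occur in $M'+Uw$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $v\in\PP^*$, and let $\gamma:(-\varepsilon,\varepsilon)\to K$ be an analytic curve with $\gamma(0)=1$. If the vectors $\gamma(t)v$ span a finite-dimensional space, then $\gamma'(0)\in\fk[v]$.
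\end{lemma}

\begin{proof}
Consider analytic maps $\phi$ from a connected open neighborhood of $0$ in some Euclidean space to $K$, with $\phi(0)=1$. Call $\phi$ \emph{tame} if the span $E_\phi$ of the vectors $\phi(s)v$ is finite-dimensional. In that case $s\mapsto\phi(s)v$ is an analytic map to $E_\phi$, as one sees by pairing with polynomials. Its Taylor coefficients at $0$ therefore span $E_\phi$. Writing $\phi(s)=\exp\xi(s)$ near $0$ shows that these coefficients lie in $Uv$. Hence $E_\phi\subset U_jv$ for some $j$. If $\phi'$ is also tame, then
\[
\phi'(s')\phi(s)v\in\phi'(s')U_jv=U_j\phi'(s')v\subset U_jE_{\phi'} .
\]
So the product $(s',s)\mapsto\phi'(s')\phi(s)$ is tame.

Choose a tame $\phi$ and a point $s_0$ such that the rank of $d\phi$ at $s_0$ is as large as possible. A small neighborhood of $s_0$ is mapped onto a submanifold $S\subset K$. The tame map $\phi(s)\gamma(t)$ cannot have larger rank, so the left-invariant vector field of $X=\gamma'(0)$ is tangent to $S$. Thus $\phi(s_0)\exp(tX)\in S$ for small $t$, which gives $\exp(tX)v\in\phi(s_0)^{-1}E_\phi$. By differentiation, all the vectors $X^jv$ lie in this finite-dimensional space.
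\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
We use induction on $\dim V$, the case $V=0$ being trivial. Let $r$ be the maximal rank of $\delta_p$ for $p\in V^\perp$, and suppose that $r<\dim V$. Then for every $p\in V^\perp$ the space
\[
V_p=\{v\in V:\langle v,Xp\rangle=0\text{ for all }X\in\fk\}
\]
is non-zero. We first show that
\begin{equation}\label{eq:claim}
\text{if $\delta_p$ has rank $r$ and $v\in V_p$, then }\ker\delta_p\subset\fk[v].
\end{equation}

For $D\ge\deg p$, let $V^\perp_D=V^\perp\cap\PP_D$ and consider the analytic map
\[
\Phi:K\times V^\perp_D\to\PP_D,\qquad (g,a)\mapsto g^{-1}a .
\]
The image of its differential at $(g,a)$ is $g^{-1}(V^\perp_D+\fk a)$, which has dimension $\dim V^\perp_D+\operatorname{rank}\delta_a$. So the rank of $\Phi$ is maximal at $(1,p)$, and constant nearby. The fiber through this point is $\{(g,gp):g\in Z\}$, where $Z=\{g\in K:gp\in V^\perp\}$ does not depend on $D$.

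The constant rank theorem has two consequences. First, near $1$ the set $Z$ is an analytic submanifold with tangent space $\ker\delta_p$. Second, the image of $d\Phi$ is the same at all nearby points of the fiber. Hence, for $g\in Z$ close to $1$,
\[
g^{-1}V^\perp_D\subset V^\perp_D+\fk p .
\]
The right side is annihilated by $v$, so $gv$ annihilates $V^\perp_D$.

Given $X\in\ker\delta_p$, take an analytic curve $\gamma$ in $Z$ with $\gamma(0)=1$ and $\gamma'(0)=X$. For each $a\in V^\perp$, the analytic function $\langle\gamma(t)v,a\rangle$ vanishes for small $t$, hence for all $t$. Therefore $\gamma(t)v\in V$, and Lemma~\ref{lem:curve} proves \eqref{eq:claim}.

By Lemma~\ref{lem:finite}(b), applied to $UV$, only finitely many subalgebras $\fk[v]$ occur with $v\in V$. Let $\fh_1,\dots,\fh_l$ be those of codimension at most $r$, and put $V_i=V[\fh_i]$. By \eqref{eq:claim},
\begin{equation}\label{eq:cover}
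V_p\subset V_1\cup\dots\cup V_l\qquad\text{whenever $\delta_p$ has rank $r$.}
\end{equation}
By \eqref{eq:hall} we have $\dim V_i\le r<\dim V$. Subspaces of $V$ inherit \eqref{eq:hall}, so by induction there is $p_i\in V_i^\perp$ for which $\fk\to V_i^*$ is surjective.

These two properties of $p_i$ depend only on the functional it induces on $E_i=V_i+\fk V_i$. All vectors of $E_i$ are $\fh_i$-finite, so $E_i\cap V=V_i$. We can thus extend this functional to $E_i+V$ so that it vanishes on $V$. In other words, we may assume that $p_i\in V^\perp$.

Let $p_0\in V^\perp$ attain the rank $r$. For a generic linear combination $p$ of $p_0,\dots,p_l$, the map $\delta_p$ has rank $r$ and all the maps $\fk\to V_i^*$ are surjective. The latter means that $V_p\cap V_i=0$ for all $i$. As $V_p\neq0$, this contradicts \eqref{eq:cover}.
\end{proof}

\section{Bisections with universal cookie cutters}\label{sec:universal}

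We now pass from polynomials to sets. An approximation is enough for the masses that can be controlled by moving the cutter. For the others, the set has to reproduce the integral of the polynomial exactly.

Let $T=\{R_\theta:\theta\in\R/2\pi\mathbb Z\}$ be a non-trivial circle group of linear maps. We say that a signed measure $v$ has \emph{degree at most $q$} if $\theta\mapsto R_\theta v$ is a trigonometric polynomial of degree at most $q$. The next lemma solves the trigonometric Markov moment problem \cite{KN} on all orbits of $T$ at once, using Carath\'eodory's approximation by finite Blaschke products.

\begin{lemma}\label{lem:pattern}
Let $B$ be a closed $T$-invariant ellipsoid, and let $\varphi$ be a polynomial with $0<\varphi<1$ on $B$. For every large $q$ there is a compact set $A_q\subset B$ such that
\[
v(A_q)=\int\varphi\,dv
\]
for every signed measure $v$ on $B$ of degree at most $q$ whose total variation vanishes on hyperplanes.
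\end{lemma}

\begin{proof}
Write $\psi=2\varphi-1$ as a finite sum $\sum_l\psi_l$ with $\psi_l(R_\theta x)=e^{il\theta}\psi_l(x)$. For $x\in B$ put
\[
h_x(z)=\psi_0(x)+2\sum_{l>0}\psi_l(x)z^l ,
\]
so that $\re h_x(e^{i\theta})=\psi(R_\theta x)$. By the maximum principle and compactness, $|\re h_x|<1$ on a closed disk of radius greater than one that does not depend on $x$. The function $\tan(\pi w/4)$ maps the strip $|\re w|<1$ conformally onto the unit disk. Let $S_x$ be the Taylor polynomial of degree $q$ of $\tan(\pi h_x/4)$. If $q$ is large, then $|S_x|<1$ on the closed unit disk for all $x\in B$.

Choose a non-zero linear map $\ell:\R^d\to\mathbb C$ with $\ell(R_\theta x)=e^{ik\theta}\ell(x)$ for some $k\ge1$. For $\ell(x)\ne0$, let $\zeta(x)=(\ell(x)/|\ell(x)|)^{2q+1}$ and $n=k(2q+1)$, and define
\[
b_x(z)=\frac{S_x(z)+\zeta(x)z^n}{1+\zeta(x)z^n\,\overline{S_x(1/\bar z)}} .
\]
The second term of the denominator is a polynomial divisible by $z^{q+1}$. Its modulus is less than one on the unit circle, and hence on the disk. So $b_x$ is holomorphic near the closed disk, has modulus one on the circle, and agrees with $\tan(\pi h_x/4)$ up to order $q$ at $0$. In particular it is non-constant and maps the open disk into itself.

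It follows that $\frac4\pi\arctan b_x$ agrees with $h_x$ up to order $q$. Its real part is a bounded harmonic function with boundary values $\sgn\re b_x(e^{i\theta})$, except at finitely many points. Also $b_x(e^{i\theta})=b_{R_\theta x}(1)$. Consider the compact set
\[
A_q=\{x\in B:\ \ell(x)=0\ \text{ or }\ \re b_x(1)\ge0\}.
\]
We have shown that for $\ell(x)\ne0$, the function $\theta\mapsto(\mathbf 1_{A_q}-\varphi)(R_\theta x)$ has no Fourier coefficients of order at most $q$. A measure $v$ of degree at most $q$ satisfies $v=\frac1{2\pi}\int D_q(\theta)R_\theta v\,d\theta$, where $D_q$ is the Dirichlet kernel. Fubini's theorem now gives $\int(\mathbf 1_{A_q}-\varphi)\,dv=0$.
\end{proof}

By Fej\'er's theorem, the measures of finite degree are dense in $L^1(B)$. The functionals $v\mapsto v(A_q)-\int\varphi\,dv$ have norm at most one, so
\begin{equation}\label{eq:weak}
v(A_q)\longrightarrow\int\varphi\,dv\qquad\text{uniformly on compact subsets of }L^1(B).
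\end{equation}
If $B$ is the unit ball, the same holds for $L^1(S^{d-1})$.

We can now show that countably many patterns serve all masses. The spherical case will be used in Section~\ref{sec:star}.

\begin{proposition}\label{prop:countable}
Let $0<\alpha<1$, and consider one of the following settings.
\begin{itemize}
\item[(a)] $G$ is as in Theorem~\ref{thm:general}, and the measures are compactly supported masses.
\item[(b)] $G=SO(d)$, and the measures are given by densities in $L^1(S^{d-1})$.
\end{itemize}
There is a countable family of pairs $(A,B)$, with $B$ a closed ellipsoid and $A\subset B$ compact, that has the following property. For any $N=\dim G$ measures $\mu_1,\dots,\mu_N$ there are a pair $(A,B)$ and $g\in G$ such that every $\mu_i$ is supported in $gB$ and $\mu_i(gA)=\alpha\mu_i(\R^d)$.
\end{proposition}

\begin{proof}
\emph{The family.} The compact subgroups of $G$ fall into countably many conjugacy classes. Indeed, they are all conjugate into one maximal compact subgroup, and a compact Lie group has countably many classes of closed subgroups \cite{Pal}. From each class of non-trivial compact connected subgroups, choose a representative $H$ that fixes the origin. Choose also a circle $T\subset H$ and an $H$-invariant ellipsoid $B$ centered at the origin. In setting (b), let $B$ be the unit ball.

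For a finite set $\Sigma$ of irreducible real representations of $H$, let
\[
\pi_\Sigma=\int_H\kappa(h)\,h\,dh
\]
be the projection onto the corresponding isotypic components. Here $\kappa$ is a real linear combination of characters, and $\kappa(h^{-1})=\kappa(h)$. The operator $\pi_\Sigma$ commutes with $H$, and its actions on $\PP$ and $\PP^*$ are transposes of each other. The translates of $\kappa$ span a finite-dimensional space, so every vector of $\pi_\Sigma\PP^*$ is finite under the Lie algebra of $H$.

List all the triples $(B,T,\QQ)$ obtained in this way, with $\QQ=\{p\in\PP:\pi_\Sigma p=0\}$. Add one \emph{basic} triple, consisting of the unit ball, any circle of rotations, and $\QQ=\PP$. For each triple choose a countable subset of
\[
\{p\in\QQ:0<\alpha+p<1\text{ on }B\}
\]
that is dense for the uniform norm on $B$. Our family consists of the pairs $(A_q,B)$ that Lemma~\ref{lem:pattern} gives for the chosen polynomials $\varphi=\alpha+p$.

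\smallskip
\emph{Separating the symmetric masses.} Let $V\subset\PP^*$ be the span of the $\mu_i$, and let $\fg$ be the Lie algebra of $G$. We are free to move all the measures by an element of $G$. Choose a subalgebra $\fh\subset\fg$ that maximizes
\[
\dim V[\fh]+\dim\fh .
\]

Suppose first that the maximum is at most $N$. Put $H=G$ and $V_0=0$, and use the basic triple. In setting (a), scale the measures into the interior of $B$. Theorem~\ref{thm:hall} gives $p\in V^\perp$ for which $\fg\to V^*$ is surjective.

Now suppose that the maximum exceeds $N$, and put $V_0=V[\fh]$. Since $\dim V\le N$, both $\fh$ and $V_0$ are non-zero. By Lemma~\ref{lem:finite}(a), the $\fh$-module $W$ generated by $V_0$ is finite-dimensional. Let $H_0$ be the group generated by $\exp\fh$. The exponential series shows that $W$ is $H_0$-invariant. The span of $H_0V_0$ is then an $\fh$-invariant subspace of $W$, so it equals $W$. Thus $W$ consists of measures.

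The closure $H$ of $H_0$ is compact. This is clear in setting (b). In setting (a), the union of the supports of the measures in $W$ is a compact set of positive volume, and $H$ preserves its convex hull. The group $H$ preserves $W$ as well, so $V_0$ is finite under its Lie algebra. By maximality this Lie algebra is $\fh$.

After moving the measures we may assume that $H$ is one of our representatives. In setting (a), scalings commute with $H$, so we may also assume that the supports lie in the interior of $B$. Let $\Sigma$ be the set of irreducible representations that occur in $W$. We use the corresponding triple, and put $V'=(1-\pi_\Sigma)V$.

The kernel of $1-\pi_\Sigma$ on $V$ is $V_0$. For a subalgebra $\fh'\subset\fh$, a vector $v$ is $\fh'$-finite if and only if $(1-\pi_\Sigma)v$ is. Hence, by the choice of $\fh$,
\[
\dim V'[\fh']=\dim V[\fh']-\dim V[\fh]\le\dim\fh-\dim\fh' .
\]
So Theorem~\ref{thm:hall} applies to $H$ and $V'$. Let $p$ be the image under $1-\pi_\Sigma$ of the polynomial it provides. Then $p\in\QQ\cap V^\perp$, and $\fh\to(V/V_0)^*$ is surjective.

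\smallskip
\emph{Finding the cut.} We now treat both cases together. Multiply $p$ by a small positive number, so that $0<\alpha+p<1$ on $B$. Let $v_1,\dots,v_r$ be a basis of a complement of $V_0$ in $V$. The map
\[
\Psi:H\to\R^r,\qquad h\mapsto\big(\langle h^{-1}v_i,p\rangle\big)_{i=1}^r,
\]
vanishes at the identity and is a submersion there. Choose a closed $r$-dimensional disk $\Delta\subset H$ around the identity that $\Psi$ maps homeomorphically onto a ball centered at $0$. Take it so small that the measures $h^{-1}\mu_i$ are supported in $B$ for all $h\in\Delta$. By Brouwer's theorem, every continuous map $\Delta\to\R^r$ sufficiently close to $\Psi$ has a zero. (If $r=0$, then $\Delta=\{1\}$.)

Let $p'\in\QQ$ be one of the chosen polynomials, very close to $p$, and let $A=A_q$ be its set for a very large $q$. The measures $h^{-1}v_i$ depend continuously on $h$ in the $L^1$ norm. By \eqref{eq:weak}, the continuous map
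\[
h\mapsto\big(v_i(hA)-\alpha v_i(\R^d)\big)_{i=1}^r
\]
is close to $\Psi$ on $\Delta$. So it vanishes at some $h\in\Delta$.

It remains to consider $v\in V_0$ in the second case. The space $W$ is finite-dimensional and $T$-invariant, so all its elements have degree at most $q$ once $q$ is large. They are fixed by $\pi_\Sigma$, so they annihilate $\QQ$. As $h^{-1}v\in W$, Lemma~\ref{lem:pattern} gives
\[
v(hA)-\alpha v(\R^d)=\langle h^{-1}v,p'\rangle=0 .
\]
Thus $v(hA)=\alpha v(\R^d)$ for all $v\in V$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:general}]
Let $(A_j,B_j)$ be the pairs from Proposition~\ref{prop:countable}(a). Choose homotheties $g_j$ such that the ellipsoids $g_jB_j$ are pairwise disjoint, avoid the origin, and shrink to the origin. Let $C$ consist of the sets $g_jA_j$, the origin, and one closed ball disjoint from all the $g_jB_j$. This is a cookie cutter. The copy $gg_j^{-1}C$ meets $gB_j$ exactly in $gA_j$, so $C$ has the required property.

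For the upper bound, let $C$ be any compact set. For a compactly supported $C^1$ function $f$, put
\[
F_f(g)=\int f\cdot(\mathbf 1_{gC}-\alpha).
\]
A change of variables shows that $F_f$ is $C^1$ on $G$. Let $f_1,f_2,\dots$ be smooth non-negative bump functions in the unit ball that span a dense subspace of $L^1$ of the ball. Since $\mathbf 1_{gC}-\alpha$ vanishes nowhere, the open sets $\{F_{f_k}\ne0\}$ cover $G$.

Consider the $N+1$ densities $\sum_k a_{ik}f_k$, where the $a_{ik}$ are independent and uniform in $[0,2^{-k}/\|f_k\|_{C^1}]$. Fix $k$ and all coefficients except $(a_{ik})_i\in\R^{N+1}$. If some $g$ with $F_{f_k}(g)\ne0$ cuts all the masses correctly, then $(a_{ik})_i$ is the value at $g$ of a fixed $C^1$ map. The image of an $N$-dimensional manifold under this map is a null set. So almost surely no $g\in G$ works.

Theorem~\ref{thm:main} is the case in which $\alpha=\frac12$ and $G$ is the group of orientation-preserving similarities, of dimension $d+1+\binom d2=\binom{d+1}2+1$.
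\end{proof}

The upper bound remains true if reflections are allowed, because the random masses almost surely defeat both $C$ and its mirror image.

\section{Bisections with star-shaped cookie cutters}\label{sec:star}

A star-shaped set cannot contain arbitrary patterns, but it can have countably many thin spikes with arbitrary star-shaped cross-sections. In high dimensions we take as cross-sections the cones over the spherical patterns of Proposition~\ref{prop:countable}(b). In low dimensions we use a figure eight, which we discuss first.

Let $L_+\subset\R^2$ be the convex hull of the origin and the unit disk centered at $(1,1)$, and let $L=L_+\cup(-L_+)$. This set is star-shaped and invariant under $(s,t)\mapsto(t,s)$ and $(s,t)\mapsto(-s,-t)$. In the unit disk it coincides with $L_\infty=\{(s,t):st\ge0\}$. Away from the origin its boundary is $C^1$.

We need one result from topology. Let $Y_d$ be the space of ordered pairs of orthogonal lines through the origin of $\R^{d+1}$, with the involution that exchanges the lines. It is a closed manifold of dimension $2d-1$, and an equivariant deformation retract of the space of pairs of distinct points of $\R P^d$.

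\begin{theorem}[\cite{GL} for $d=2,4$, and \cite{Gon} for $d=3$]\label{thm:level}
The least $n$ for which there is a $\mathbb Z_2$-equivariant map $Y_d\to S^{n-1}$ equals $4$, $5$ and $8$ for $d=2$, $3$ and $4$, respectively.
\end{theorem}

Since $Y_4\subset Y_5$, there is no equivariant map $Y_d\to S^d$ for $2\le d\le5$. Such obstructions to embedding projective spaces were related to orthogonal pairs of hyperplanes by Blagojevi\'c and Karasev \cite{BK}. Shrinking the lobes of $L$ will gain one more mass.

\begin{proposition}\label{prop:eight}
For $2\le d\le5$, any $d+2$ compactly supported masses in $\R^d$ are simultaneously bisected by a similar copy of $L\times\R^{d-2}$.
\end{proposition}

\begin{proof}
Let $B$ be a ball that contains the supports. We identify a set with its indicator function in $L^1(B)$. Let $\mathcal H$ be the family of half-spaces, including $\emptyset$ and $\R^d$. For orthonormal $a,b\in\R^d$, a point $c\in\R^2$ and $\lambda\in[0,\infty]$, put
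\[
A(a,b,c,\lambda)=\{x:(a\cdot x,\,b\cdot x)+c\in\lambda L\},
\]
where $\infty L$ means $L_\infty$. This set depends continuously on the parameters.

As $|c|\to\infty$, its distance to $\mathcal H$ tends to zero, uniformly in the other parameters. Indeed, if its boundary meets $B$ then $\lambda$ is large. If $|c|\le\lambda/2$, this part of the boundary is flat. Otherwise it comes from a strongly magnified piece of $\partial L$ that stays away from the origin. So these sets together with $\mathcal H$ form a compact family $\mathcal F$. Every member of $\mathcal F$ agrees on $B$, up to a null set, with a similar copy of $L\times\R^{d-2}$.

Suppose that $F(A)=(2\mu_i(A)-\mu_i(\R^d))_i\in\R^{d+2}$ has no zero on $\mathcal F$, and let $f=F/|F|$. By compactness we may assume that the densities are bounded. Identify $u=(a_u,t_u)\in S^d\subset\R^d\times\R$ with the affine function $a_u\cdot x+t_u$. The map $u\mapsto f(\{u\ge0\})$ is Lipschitz, so $f(\mathcal H)$ is a proper compact subset of $S^{d+1}$. Choose $\rho:S^{d+1}\to S^{d+1}$ that is homotopic to the identity and takes a constant value $e$ on a neighborhood of $f(\mathcal H)$.

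For $\varepsilon\ge0$ let
\[
O_\varepsilon=\{(u,v)\in S^d\times S^d:\ a_u\cdot a_v+\varepsilon t_ut_v=0\}.
\]
Let $\Gamma$ be the group generated by $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(-u,-v)$. The map $f(u,v)=f(\{uv\ge0\})$ is defined and continuous near $O_0$. It is $\Gamma$-invariant and odd in $v$. On $O_0$ define
\[
h_\lambda(u,v)=\rho f\Big(A\Big(\frac{a_u}{|a_u|},\frac{a_v}{|a_v|},\Big(\frac{t_u}{|a_u|},\frac{t_v}{|a_v|}\Big),\lambda\Big)\Big),
\]
and $h_\lambda(u,v)=e$ if $a_u=0$ or $a_v=0$. This is continuous, because $|c|$ is large when $a_u$ or $a_v$ is small. It is $\Gamma$-invariant by the symmetries of $L$. Moreover $h_\infty=\rho f$ and $h_0=e$. So $f$ is null-homotopic on $O_0/\Gamma$. The sphere is an absolute neighborhood retract, so $f$ is also null-homotopic on a neighborhood, and hence on $O_\varepsilon/\Gamma$ for some $\varepsilon>0$.

Rescaling the last coordinate identifies $O_\varepsilon$ with the space of orthonormal pairs in $\R^{d+1}$. Passing to the lines spanned by $u+v$ and $u-v$ then identifies $O_\varepsilon/\Gamma$ with $Y_d$, and $v\mapsto-v$ becomes the involution $\tau$ of $Y_d$. We have obtained an equivariant map $f:Y_d\to S^{d+1}$ that is null-homotopic.

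The null-homotopy assigns to $y\in Y_d$ a path from $f(y)$ to $e$. The negative of the path assigned to $\tau y$ joins $f(y)$ to $-e$. Together they give a map from $Y_d$ to the space $\Omega$ of paths from $-e$ to $e$, which is equivariant for the involution $\omega(t)\mapsto-\omega(1-t)$. The meridians form an invariant sphere $S^d\subset\Omega$ with the antipodal action. By the Freudenthal suspension theorem, the pair $(\Omega,S^d)$ is $(2d-1)$-connected. Since $Y_d$ is a free $\mathbb Z_2$-complex of dimension $2d-1$, our map can be deformed equivariantly into $S^d$, one orbit of cells at a time. This contradicts Theorem~\ref{thm:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
For $d=2$ take $C=L$. Let $d\ge3$ and $m=\max\{d+2,\binom{d-1}2\}$. We claim that there are countably many closed sets $E\subset\R^{d-1}$, star-shaped about the origin, such that any $m$ compactly supported masses are bisected by a similar copy of some $E\times\R$.

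For $d\le5$ we have $m=d+2$, and $E=L\times\R^{d-3}$ works by Proposition~\ref{prop:eight}. For $d\ge6$ we have $m=\dim SO(d-1)$. Push the masses forward to $S^{d-2}$ by $(y,z)\mapsto y/|y|$, where $(y,z)\in\R^{d-1}\times\R$. The images are absolutely continuous. By Proposition~\ref{prop:countable}(b) in dimension $d-1$, the cones over the sets $A\cap S^{d-2}$ work.

Let $E_1,E_2,\dots$ list the intersections of the unit ball with the sets $\frac1nE$, for all these $E$ and all integers $n\ge1$. Choose distinct unit vectors $e_1,e_2,\dots,e_\infty$ in a small cap, with $e_j\to e_\infty$. Put $\varepsilon_j=\frac1{10}\inf_{k\ne j}|e_j-e_k|>0$. Let $N_j$ be the image of $\varepsilon_jE_j\times[0,1]$ under a rotation that takes the last basis vector to $e_j$. Let $C$ be the union of the spikes $N_j$, the segment $[0,e_\infty]$, and the closed ball of radius $\frac14$ about the origin. This is a star-shaped cookie cutter.

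For $k\neq j$, the distance from $e_j/2$ to $[0,e_k]$ is at least $|e_j-e_k|/4$. So in the ball of radius $\varepsilon_j$ about $e_j/2$, the set $C$ coincides with $N_j$. Hence, on any bounded set, every $E\times\R$ coincides with a similar copy of $C$.
\end{proof}

\section{Masses with unbounded support}\label{sec:unbounded}

The patterns of Lemma~\ref{lem:pattern} balance every orbit of a circle that meets the support of the masses. A compact cutter cannot do this when the support is all of $\R^d$. We exploit this with a rotation-invariant space of masses.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
For $k\ge1$, let $\gamma_k$ be the centered Gaussian density with covariance $2^kI$. Choose $a_k,b_k\in[2^{-k},2^{1-k}]$ and $t\in[0,1]$ independently and uniformly, and put
\[
\rho=\sum_ka_k\gamma_k,\qquad\sigma=\sum_kb_k\gamma_k,\qquad\eta=\rho+t\sigma .
\]
These functions are positive and radial, and they extend to entire functions. We have $|\nabla\gamma_k|\le c_d\gamma_{k+1}$ with $c_d$ independent of $k$, so $|\nabla\eta|$ is at most a constant times $\rho$. Our masses have the densities $\rho$, $\sigma$ and $\rho+\varepsilon\,\partial_i\eta$ for $1\le i\le d$, which are positive for small $\varepsilon>0$.

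Let $V$ be their span. A set $A$ bisects them if and only if $2\cdot\mathbf 1_A-1$ annihilates $V$. No half-space does so, since the derivative of $\eta$ in the normal direction has total integral zero and non-zero integral over the half-space.

The space $V$ is $O(d)$-invariant, so it remains to exclude the sets $\lambda C+c$ with $\lambda>0$ and $c\in\R^d$. Put
\[
F_f(c,\lambda)=2\lambda^d\int_Cf(\lambda x+c)\,dx-\int_{\R^d}f .
\]
The set $\lambda C+c$ bisects the masses if and only if $F_\rho=F_\sigma=0$ and $\nabla_cF_\eta=0$ at $(c,\lambda)$. Since $C$ is compact, $F_{\gamma_k}\to-1$ pointwise. It is thus enough to show for each $k$ that almost surely there is no solution in the open set $\{F_{\gamma_k}\ne0\}$.

Fix all the random parameters except $a_k$, $b_k$ and $t$. On this open set the functions
\[
\phi=a_k-F_\rho/F_{\gamma_k},\qquad\psi=b_k-F_\sigma/F_{\gamma_k}
\]
are analytic and do not depend on $a_k$, $b_k$ or $t$. At a solution we have $\phi=a_k$ and $\psi=b_k$, and $(c,\lambda,t)$ belongs to
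\[
S=\{(c,\lambda,t):\nabla_c\phi+t\nabla_c\psi=0\}.
\]
The analytic set $S$ is a countable union of submanifolds. On each of them the form $\omega=d\phi+t\,d\psi$ is a multiple of $d\lambda$, and therefore
\[
d\phi\wedge dt\wedge d\psi=\omega\wedge d\omega=0 .
\]
By Sard's theorem, the image of $(\phi,\psi,t):S\to\R^3$ is a null set. Almost surely it does not contain $(a_k,b_k,t)$.
\end{proof}

The picture changes again if more limits of copies are admitted. With all limits in $L^1_{\mathrm{loc}}$ there is no bound at all: if a cutter contains every finite union of dyadic cubes as a pattern, then every measurable set is a limit of its copies. With tangent cones, a single cubic already gives quadratic growth. Let $j=\lfloor d/2\rfloor$, and let $C$ be the part of the unit ball of $\R^j\times\R^{d-j}$ where $\sum_{i\le j}z_iy_i^2\ge0$. Up to rotation, its tangent cones at the points $(0,z)$ include $\{Q(y)\ge0\}$ for every non-zero quadratic form $Q$ on $\R^j$. By the Stone--Tukey theorem \cite{ST}, these cones bisect any $\binom{j+1}2-1$ masses.

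\section{Conclusion}

For compactly supported masses, a suitable cookie cutter turns every degree of freedom into one more bisected mass. Singularities are necessary for this. If $C$ is a compact domain with $C^1$ boundary, place point-like masses at the vertices of a tiny regular simplex and at one distant point. A bisecting copy must be large compared to the simplex, so its boundary is too flat to pass near all the vertices. In the plane, the figure eight shows that a single singular point is enough. For $d\ge3$, our optimal cutters have infinite complexity.

\begin{question}
What is the largest number of compactly supported masses in $\R^d$ that can always be bisected by a similar copy of one semialgebraic set?
\end{question}

For star-shaped sets we do not know the exact answer when $d\ge3$. In $\R^3$ it lies between five and seven.

\begin{question}
Is there, for $d\ge3$, a star-shaped cookie cutter whose similar copies bisect any $\binom{d+1}2+1$ compactly supported masses?
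\end{question}

\end{document}
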